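\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ov}{\overline}
\newcommand{\di}{\mathrm d}
\newcommand{\ha}{\tfrac12}

\begin{document}

\title{Interface tightness for biased voter models by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Consider a biased voter model on the integers, started with zeros far to the
left and ones far to the right. Sun, Swart and Yu proved that, under moment
conditions on the rates, this process is positive recurrent modulo
translations, and that its invariant law converges to that of the unbiased
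model as the bias vanishes. We give short, self-contained proofs of both
theorems under the same hypotheses. The main simplification is a compactness
argument that turns a bound on the mean number of boundaries directly into an
invariant law. It requires no estimates on how boundaries split or annihilate.
\end{abstract}

\noindent
{\it MSC 2020.} Primary: 82C22; Secondary: 82C24, 60K35.\\
{\it Keywords.} Biased voter model, interface tightness, subinvariant measure,
vague convergence.

\tableofcontents

\section{Introduction}

\subsection{Interface tightness}

In a one-dimensional \emph{biased voter model}, every site $j\in\Z$ has type
$0$ or $1$ and tries to copy the type of site $j-k$ at rate $a(k)$. An attempt
to copy a $1$ always succeeds, while an attempt to copy a $0$ fails with
probability $\eps\in[0,1)$, called the \emph{bias}. Thus the model is the
Markov process $(X^\eps_t)_{t\geq0}$ on $\Omega:=\{0,1\}^\Z$ with generator
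$G^\eps=\sum_ka(k)G^\eps_k$, where
\begin{equation}\label{gen}
G^\eps_kf(x):=\sum_j\big(1_{\{x(j-k,j)=10\}}+(1-\eps)1_{\{x(j-k,j)=01\}}\big)
\big\{f(x^j)-f(x)\big\}.
\end{equation}
Here $x^j$ is $x$ with the type at $j$ flipped, and $x(i,j)=10$ means that
$x(i)=1$ and $x(j)=0$. Throughout, the kernel $a:\Z\to[0,\infty)$ satisfies
$a(0)=0$ and is
\begin{itemize}
\item \emph{irreducible}: every integer is a sum of elements of
$\{k:a(k)>0\}$;
\item \emph{non-nearest neighbor}: $a(k)>0$ for some $k$ with $|k|\geq2$.
\end{itemize}
We also assume that $\sum_ka(k)|k|<\infty$, which is implied by the hypotheses
of both theorems below, and we put $\sigma^2:=\sum_ka(k)k^2\in(0,\infty]$.

Let $S^{01}$ be the countable set of configurations that equal $0$ far to the
left and $1$ far to the right, and let $S^{10}$ be its mirror image. The
process does not leave these sets. Write $\ov x$ for the set of translates of
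$x$, and $\ov S^{01},\ov S^{10}$ for the sets of translation classes. On each
of them, $(\ov X^\eps_t)_{t\geq0}$ is an irreducible Markov chain (see
Subsection~\ref{S:elem}). If it is positive recurrent, one speaks of
\emph{interface tightness} on $S^{01}$ or $S^{10}$, respectively.

This notion goes back to Cox and Durrett \cite{CD95}, who established it for
unbiased models with a finite third moment. Belhaouari, Mountford and Valle
\cite{BMV07} showed that two moments are enough and that no lower order will
do. Both papers work with the dual coalescing random walks. A shorter proof of
sufficiency, based on the generator, was found by Sturm and Swart \cite{SS08b}.
Sun, Swart and Yu extended that method to the biased case and obtained the
following result \cite[Theorem~1.2]{SSY19}, which we prove again.

\begin{theorem}[Interface tightness]\label{T:tight}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $\sigma^2<\infty$, then for every $\eps\in[0,1)$, interface
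tightness holds on both $S^{01}$ and $S^{10}$.
\item[\rm(ii)] If $\eps\in(0,1)$ and
$\sum_{k<0}a(k)k^2+\sum_{k>0}a(k)k<\infty$, then interface tightness holds on
$S^{01}$.
\end{enumerate}
\end{theorem}

\subsection{Convergence of the equilibrium interface}

Under the hypotheses of Theorem~\ref{T:tight}, let $\nu_\eps$ denote the unique
invariant law of $\ov X^\eps$ on $\ov S^{01}$. Our argument also gives the
second main result of Sun, Swart and Yu \cite[Theorem~1.3]{SSY19}.

\begin{theorem}[Vanishing bias]\label{T:cont}
If $\sigma^2<\infty$, then $\nu_\eps\Rightarrow\nu_0$ as $\eps\downarrow0$,
where $\ov S^{01}$ carries the discrete topology.
\end{theorem}

\subsection{Relation to earlier proofs}

The proofs of interface tightness in \cite{SS08b,SSY19} have two parts. First,
a generator calculation shows that the number of boundaries between zeros and
ones is bounded on average. This leaves open the possibility that a few
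boundaries drift far apart. The second part shows that without interface
tightness, the number of boundaries must grow. It rests on
\cite[Proposition~13]{SS08a}, an induction on the number of boundaries in which
nearby boundaries are made to annihilate and distant ones are shown to split.
For the biased model that induction has to be reworked, and a further path
construction is needed to compare boundaries at different distances
\cite[Lemma~2.6]{SSY19}.

We replace the whole second part by Lemma~\ref{L:comp}. The idea is to allow
the boundaries to drift apart. A configuration in $S^{01}$ then breaks into
finitely many distant pieces, and at least one piece again has zeros on its
left and ones on its right. In the limit, the expected numbers of such pieces
form a finite, nonzero measure on $\ov S^{01}$. The Feller property makes this
measure subinvariant, and a finite subinvariant measure is invariant.

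The first part becomes shorter too. We use the function $h^\eps$ of
\cite{SSY19}, and our bound on $G^\eps h^\eps$ is also a consequence of
\cite[Lemma~2.2]{SSY19}. However, the identity (\ref{hlin}) reduces its proof
to a few lines, and a first-jump recursion makes the truncation argument of
\cite[Lemma~2.5]{SSY19} unnecessary.

Lemma~\ref{L:comp} is an argument of Krylov--Bogolyubov type. Vague limits of
exponential time averages, summed over all translations, were used by Swart
\cite{Swa09} to construct eigenmeasures of contact processes, and we borrow
that device. The picture of distant pieces is familiar from concentration
compactness; see, e.g., \cite{MV16}. The sources of the ideas behind
Theorem~\ref{T:cont} are given in Subsection~\ref{S:out}. No result of these
papers is used in our proofs.

Section~\ref{S:tight} contains the proof of Theorem~\ref{T:tight}, and
Section~\ref{S:cont} that of Theorem~\ref{T:cont}.

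\section{Interface tightness}\label{S:tight}

\subsection{Elementary observations}\label{S:elem}

We abbreviate $S:=S^{01}$ and $\ov S:=\ov S^{01}$. The transition kernels of
$X^\eps$ on $\Omega$ and of $\ov X^\eps$ on $\ov S$ are denoted by $P^\eps_t$
and $\ov P^\eps_t$. We write $\theta_ix:=x(i+\cdot)$ and
$\mu(f):=\int f\,\di\mu$, and we regard translation invariant functions on $S$
as functions on $\ov S$. A \emph{Heaviside state} is a translate of
$x_0:=1_{\{0,1,2,\ldots\}}$.

For $x\in\Omega$, define the number of \emph{$k$-boundaries} and its weighted
sum by
\[
I_k(x):=\big|\{j:x(j-k)\neq x(j)\}\big|,\qquad \Phi(x):=\sum_ka(k)I_k(x).
\]
Clearly $I_{-k}=I_k$ and $I_{k+l}\leq I_k+I_l$. Hence $I_k\leq|k|I_1$, so
$\Phi$ is finite on $S$. Writing $1$ as a sum of elements of $\{k:a(k)>0\}$, we
also see that
\begin{equation}\label{kappa}
I_1\leq\kappa\Phi\quad\mbox{on }\Omega
\end{equation}
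for a finite constant $\kappa$ depending only on $a$. For $x\in S$, telescoping
gives
\begin{equation}\label{tele}
\sum_j\big(x(j)-x(j-k)\big)=k,\qquad\mbox{so}\qquad
I^{01}_k(x):=\big|\{j:x(j-k,j)=01\}\big|=\ha\big(I_k(x)+k\big).
\end{equation}

We recall two standard consequences of the graphical representation. Draw
arrows from $i$ to $j$ at the times of independent Poisson processes of rate
$a(j-i)$, and give each arrow an independent uniform mark $U\in[0,1]$. Along an
arrow, $j$ copies the type of $i$, unless that type is $0$ and $U<\eps$.

First, when we trace all arrows backwards from finitely many sites during a
time $t$, we meet only finitely many arrows, by comparison with a branching
process of rate $\sum_ka(k)$. The types of these sites are therefore determined
by finitely many initial types and finitely many comparisons of a mark with
$\eps$. By bounded convergence, if $A\subset\Omega$ depends on finitely many
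coordinates, then
\begin{equation}\label{feller}
(\eps,x)\mapsto P^\eps_t(x,A)\quad\mbox{is continuous on }[0,1)\times\Omega.
\end{equation}
Second, start in $S$ and take a finite interval with only zeros to its left and
only ones to its right. A flip outside the interval requires an arrow that
crosses one of its ends. Such arrows occur at a rate of at most
$2\sum_ka(k)|k|$. Enlarging the interval whenever one occurs, we see that there
are only finitely many flips in finite time. So $X^\eps$ is a nonexplosive
Markov chain on $S$, with the jump rates given by (\ref{gen}).

\begin{lemma}[Irreducibility]\label{L:irr}
For every $\eps\in[0,1)$, the chain $\ov X^\eps$ is irreducible on $\ov S$.
\end{lemma}

\begin{proof}
The possible moves are to copy a type from $i$ to $i+k$, where $a(k)>0$. Some
such $k$ is positive, so the leftmost $1$ can always be erased. Repeating this
leads to a Heaviside state.

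For the converse, we may assume that $a(k)>0$ for some $k\geq2$, since the map
$x\mapsto1-x(-\,\cdot\,)$ preserves $S$ and reverses the direction of all
moves. Fix $y\in S$. Let $y_j$ be equal to $0$ to the left of $j$, to $1$ at
$j$, and to $y$ to the right of $j$. Then $y_j$ is a Heaviside state for large
$j$, and $y_j=y$ when $j$ is the position of the leftmost $1$ of $y$. So it is
enough to get from $y_j$ to $y_{j-1}$. Write $-1$ as a sum of possible steps,
with the negative ones first. This gives a path from $j$ to $j-1$ that stays
strictly to the left of $j$ after its first step. Copy the $1$ at $j$ along
this path, and then erase all ones to the left of $j-1$. Finally, if $y(j)=0$,
copy the $0$ at $j-k$ to $j$.
\end{proof}

An irreducible, nonexplosive chain that has an invariant law is positive
recurrent, and that law is unique \cite[Section~3.5]{Nor97}. Our task is
therefore to construct an invariant law on $\ov S$.

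\subsection{Proof of Theorem~\ref{T:tight}}

The proof uses three lemmas, which are proved in the next three subsections.
For $x\in S$, let $n_i=n_i(x):=\sum_{j<i}x(j)$ be the number of ones to the
left of $i$. The \emph{weighted number of inversions} of \cite{SSY19} is the
finite sum
\[
h^\eps(x):=\sum_{j<i}(1-\eps)^{n_j}\,x(j)\big(1-x(i)\big).
\]
Put $c_\eps(k):=\min\{k^2,2k/\eps\}$ if $k>0$ and $\eps>0$, and
$c_\eps(k):=k^2$ otherwise. Then
\[
C_\eps:=\sum_ka(k)c_\eps(k)\leq\sigma^2,
\]
and $C_\eps$ is finite in both cases of Theorem~\ref{T:tight}.

\begin{lemma}[Generator bound]\label{L:gen}
For all $\eps\in[0,1)$, $k\neq0$ and $x\in S$, we have
$2G^\eps_kh^\eps(x)\leq c_\eps(k)-I_k(x)$.
\end{lemma}

\begin{lemma}[Mean number of boundaries]\label{L:mean}
Assume that $C_\eps<\infty$. For $\de>0$, let
\[
\pi_\de:=\de\int_0^\infty e^{-\de s}\,\ov P^\eps_s(\ov x_0,\,\cdot\,)\,\di s.
\]
Then $\pi_\de(\Phi)\leq C_\eps$.
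\end{lemma}

The third lemma concerns measures on the space $\Omega_*$ of nonconstant
configurations, with the product topology. Call a subset of $\Omega_*$
\emph{local} if, as a subset of $\Omega$, it depends on finitely many
coordinates. Local sets are compact and open. Examples are
\[
D_k:=\{x:x(0)\neq x(k)\},\qquad B_R:=\{x:x\mbox{ is not constant on }[-R,R]\},
\]
and the sets $B_R$ increase to $\Omega_*$. Measures that are finite on every
$B_R$ converge \emph{vaguely} if their restrictions to each $B_R$ converge
weakly. The masses of all local sets then converge. By compactness of $B_R$ and
a diagonal argument, a sequence $\mu_n$ with $\sup_n\mu_n(B_R)<\infty$ for all
$R$ has a vaguely convergent subsequence.

We lift a measure $\pi$ on $\ov S$ to the translation invariant measure
$\pi^\circ$ on $\Omega_*$ that is concentrated on $S$ and satisfies
$\pi^\circ(\{x\}):=\pi(\ov x)$ for $x\in S$. The translates of any $x\in S$ are
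distinct, so $\pi^\circ(f)=\sum_{\ov x}\pi(\ov x)\sum_if(\theta_ix)$ for
$f\geq0$. In particular,
\begin{equation}\label{lift}
\pi^\circ(D_k)=\pi(I_k)\qquad\mbox{and}\qquad
\pi^\circ P^\eps_t=(\pi\ov P^\eps_t)^\circ.
\end{equation}

\begin{lemma}[Compactness]\label{L:comp}
Let $\eps_n\to\eps$ in $[0,1)$, let $\de_n\to0$, and let $C<\infty$. Suppose
that $\pi_n$ are probability laws on $\ov S$ with
\begin{equation}\label{hyp}
\pi_n(\Phi)\leq C\qquad\mbox{and}\qquad
\pi_n\ov P^{\eps_n}_t\leq e^{\de_nt}\pi_n\quad(t\geq0).
\end{equation}
Then $\ov X^\eps$ has an invariant law $\nu$ on $\ov S$. Moreover, a
subsequence of $\pi^\circ_n$ converges vaguely to a translation invariant
measure $\mu$ with
\begin{equation}\label{concl}
\nu^\circ\leq\mu\qquad\mbox{and}\qquad\sum_ka(k)\mu(D_k)\leq C.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:tight}]
Assume that $C_\eps<\infty$. The laws $\pi_\de$ satisfy
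$\pi_\de(\Phi)\leq C_\eps$ by Lemma~\ref{L:mean}, and
\[
\pi_\de\ov P^\eps_t
=e^{\de t}\de\int_t^\infty e^{-\de s}\,\ov P^\eps_s(\ov x_0,\,\cdot\,)\,\di s
\leq e^{\de t}\pi_\de.
\]
Lemma~\ref{L:comp}, applied with $\eps_n=\eps$ to the laws $\pi_{\de_n}$ with
$\de_n=1/n$, gives an invariant law. By Lemma~\ref{L:irr}, interface tightness
holds on $S^{01}$. The claim for $S^{10}$ follows by reflecting space, which
replaces $a(k)$ by $a(-k)$ and leaves $\sigma^2$ unchanged.
\end{proof}

For use in Section~\ref{S:cont}, we note that (\ref{lift}) and (\ref{concl})
also give
\begin{equation}\label{upper}
\nu_\eps(\Phi)\leq C_\eps\leq\sigma^2.
\end{equation}

\subsection{Proof of Lemma~\ref{L:gen}}

Let first $\eps>0$ and put $q:=1-\eps$. As $j$ runs through the sites of type
$1$ from left to right, $n_j$ takes the values $0,1,2,\ldots$. Hence
$\eps\sum_{j<i}x(j)q^{n_j}=1-q^{n_i}$ and $\eps\sum_jx(j)q^{n_j}=1$, which
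gives
\begin{equation}\label{hlin}
\eps h^\eps(x)=\sum_i\big(1-x(i)\big)\big(1-q^{n_i}\big)
=\eps^{-1}+\sum_i\big(1-x(i)-q^{n_i}\big).
\end{equation}
The last series converges absolutely, and $G^\eps_k$ involves only finitely
many flips of $x$, so we may apply $G^\eps_k$ term by term. To the left of $i$,
a flip $0\mapsto1$ changes $q^{n_i}$ by $-\eps q^{n_i}$. A flip $1\mapsto0$
changes it by $\eps q^{n_i-1}$, but its rate carries an extra factor $q$.
Therefore
\begin{align*}
G^\eps_k\,x(i)&=x(i-k)-x(i)+\eps1_{\{x(i-k,i)=01\}},\\
G^\eps_k\,q^{n_i}&=\eps q^{n_i}\sum_{j<i}\big(x(j)-x(j-k)\big)
=\eps q^{n_i}(n_i-n_{i-k}).
\end{align*}
Summing over $i$ and using (\ref{tele}), we get
\[
\eps\big(G^\eps_kh^\eps+I^{01}_k\big)=k-\eps\sum_iq^{n_i}(n_i-n_{i-k}).
\]
Now $n_i-n_{i-k}$ equals $\sum_{m=1}^kx(i-m)$ if $k>0$, and
$-\sum_{m=0}^{|k|-1}x(i+m)$ if $k<0$. In terms of
$T_m:=\eps\sum_jx(j)q^{n_{j+m}}$, we thus have
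\begin{equation}\label{Tsum}
G^\eps_kh^\eps+I^{01}_k=
\begin{cases}
\eps^{-1}\sum_{m=1}^{k}(1-T_m)&(k>0),\\[3pt]
\eps^{-1}\sum_{m=0}^{|k|-1}(T_{-m}-1)&(k<0).
\end{cases}
\end{equation}
For $m\geq0$, the inequalities $n_{j+m}\leq n_j+m$ and
$n_{j-m}\geq(n_j-m)\vee0$ yield
\[
T_m\geq q^m\geq(1-\eps m)\vee0,\qquad
T_{-m}\leq\eps\sum_{n=0}^\infty q^{(n-m)\vee0}=1+\eps m.
\]
So (\ref{Tsum}) is at most $\ha k(k+1)$ for either sign of $k$, and at most
$k/\eps$ for $k>0$. Since $2I^{01}_k=I_k+k$, this proves the lemma for
$\eps>0$. For fixed $x$ and $k$, the quantity $G^\eps_kh^\eps(x)$ is a
polynomial in $\eps$, so the case $\eps=0$ follows by letting
$\eps\downarrow0$.\qed

\subsection{Proof of Lemma~\ref{L:mean}}

Let $r(x,y)$ be the jump rates of $X^\eps$ on $S$, and let
$r(x):=\sum_yr(x,y)\leq\Phi(x)<\infty$. By Lemma~\ref{L:gen} we have
$2G^\eps h^\eps\leq C_\eps-\Phi$. The nonnegative function
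$u:=2h^\eps+C_\eps/\de$ therefore satisfies
\begin{equation}\label{super}
\big(\de+r(x)\big)u(x)\geq\Phi(x)+\sum_yr(x,y)u(y).
\end{equation}
Let $0=\tau_0<\tau_1<\cdots$ be the jump times, and put
$u_n(x):=\E^x\int_0^{\tau_n}e^{-\de s}\Phi(X^\eps_s)\,\di s$. Then $u_0=0$, and
conditioning on the first jump gives
\[
\big(\de+r(x)\big)u_{n+1}(x)=\Phi(x)+\sum_yr(x,y)u_n(y).
\]
By (\ref{super}) and induction, $u_n\leq u$ for all $n$. Since
$\tau_n\uparrow\infty$ and $h^\eps(x_0)=0$, we conclude that
$\pi_\de(\Phi)=\de\lim_nu_n(x_0)\leq\de u(x_0)=C_\eps$.\qed

\subsection{Proof of Lemma~\ref{L:comp}}

Put $K:=\kappa C$. By (\ref{kappa}) and (\ref{lift}), we have
$\pi^\circ_n(D_1)=\pi_n(I_1)\leq K$, and hence $\pi^\circ_n(B_R)\leq2RK$. After
passing to a subsequence, $\pi^\circ_n$ converges vaguely to a translation
invariant measure $\mu$. The second claim in (\ref{concl}) follows from Fatou's
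lemma for the sum over $k$.

Define a measure $\rho$ on $\ov S$ by $\rho(\ov x):=\mu(\{x\})$, so that
$\rho^\circ$ is the restriction of $\mu$ to $S$. It is finite, because
$\rho(\ov S)\leq\rho(I_1)\leq\mu(D_1)\leq K$. We will show that
\begin{equation}\label{two}
\rho(\ov S)\geq1\qquad\mbox{and}\qquad\rho\ov P^\eps_t\leq\rho\quad(t\geq0).
\end{equation}
This is enough. Indeed, $\rho\ov P^\eps_t$ and $\rho$ have the same finite
total mass, so they must then be equal. Thus $\nu:=\rho/\rho(\ov S)$ is an
invariant law, and $\nu^\circ\leq\rho^\circ\leq\mu$.

\medskip\noindent{\bf The mass is at least one.}
Fix $N\geq1$. The set $E:=\{x\in\Omega_*:I_1(x)\leq N\}$ is countable,
translation invariant, and closed in $\Omega_*$. Let $\mu'_n$ be the
restriction of $\pi^\circ_n$ to $E$. Along a further subsequence, $\mu'_n$
converges vaguely to a translation invariant measure $\mu'\leq\mu$, which is
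concentrated on $E$ because $E$ is closed.

The function $g(x):=x(1)-x(0)$ is a difference of indicators of local sets, so
it is integrable under these measures and $\mu'_n(g)\to\mu'(g)$. Each $x\in E$
has distinct translates, and
\[
\sum_ig(\theta_ix)=x(+\infty)-x(-\infty),
\]
which equals $1$ if $x\in S$ and is at most $0$ otherwise. Grouping the points
of $E$ into translation classes, we obtain
\[
\mu'_n(g)=\pi_n(\{I_1\leq N\})\geq1-K/N\qquad\mbox{and}\qquad
\mu'(g)\leq\sum_{\ov x\in\ov S}\mu'(\{x\})\leq\rho(\ov S).
\]
Hence $\rho(\ov S)\geq1-K/N$, and $N$ is arbitrary.

\medskip\noindent{\bf Subinvariance.}
Let $y\in S$ and let $A$ be a local set containing $y$. By (\ref{feller}) and
compactness, $P^{\eps_n}_t(\,\cdot\,,A)$ converges uniformly to the continuous
function $P^\eps_t(\,\cdot\,,A)$. Using (\ref{lift}) and (\ref{hyp}), we find
for every $R$ that
\[
\int_{B_R}\mu(\di x)\,P^\eps_t(x,A)
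=\lim_{n\to\infty}\int_{B_R}\pi^\circ_n(\di x)\,P^{\eps_n}_t(x,A)
\leq\lim_{n\to\infty}e^{\de_nt}\pi^\circ_n(A)=\mu(A).
\]
Letting $R\to\infty$ and using $\rho^\circ\leq\mu$ gives
$(\rho^\circ P^\eps_t)(\{y\})\leq\mu(A)$. Now let $A$ decrease to $\{y\}$. By
(\ref{lift}), the result is $(\rho\ov P^\eps_t)(\ov y)\leq\rho(\ov y)$, which
completes the proof of (\ref{two}).\qed

\section{Continuity of the invariant law}\label{S:cont}

\subsection{Proof outline}\label{S:out}

In this section $\sigma^2<\infty$. We apply Lemma~\ref{L:comp} to the invariant
laws themselves, and must show that the limit $\mu$ contains nothing besides
$\nu_0^\circ$. The reason is that the bound (\ref{upper}) is already attained
by $\nu_0$. This use of a sharp bound is due to \cite{SSY19}, as is the
identity $\nu_0(\Phi)=\sigma^2$, which is proved there by truncating the number
of inversions \cite[Proposition~3.7]{SSY19}. We obtain it instead from the
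variance of the position of the interface. The central limit theorem for this
position goes back to \cite{CD95}. The midpoint $M$ below and its jump rates
appear in \cite{SSY21}, where the identity is an input to a scaling limit for
$M$; we argue in the opposite direction.

\subsection{Equilibrium equation}

\begin{proposition}[Boundaries of the unbiased interface]\label{P:equi}
One has $\nu_0(\Phi)=\sigma^2$.
\end{proposition}

\begin{proof}
By (\ref{upper}), only the lower bound remains. For $x\in S$, let $l$ be the
position of the leftmost $1$ and $r$ that of the rightmost $0$. Define the
width and the midpoint by
\[
L(x):=r+1-l,\qquad M(x):=\sum_{i\geq0}\big(1-x(i)\big)-\sum_{i<0}x(i).
\]
Then $M(\theta_ix)=M(x)-i$ and $l\leq M(x)\leq r+1$, so
\begin{equation}\label{sand}
1_{\{M(x)+L(x)\leq i\}}\leq x(i)\leq1_{\{M(x)-L(x)\leq i\}}\qquad(i\in\Z).
\end{equation}
Let $X$ be the unbiased model, started so that $\ov X_0$ has law $\nu_0$ and
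$M(X_0)=0$. Put $M_t:=M(X_t)$, $L_t:=L(X_t)$ and $b:=\sum_ka(k)k$. By
(\ref{tele}), $M_t$ jumps by $\pm1$ at rate $\ha(\Phi(X_t)\pm b)$. Since
$\E[\Phi(X_t)]=\nu_0(\Phi)<\infty$, the process $M_t-bt$ is a square integrable
martingale with predictable quadratic variation $\int_0^t\Phi(X_s)\,\di s$.
Thus
\begin{equation}\label{var}
\E\big[(M_t-bt)^2\big]=t\,\nu_0(\Phi).
\end{equation}
Following the arrows backwards from site $i$ shows that
$\P[X_t(i)=1]=\P[X_0(i-\xi_t)=1]$, where $\xi$ is a random walk started at $0$,
independent of $X_0$, that makes jumps of size $k$ at rate $a(k)$. Applying
(\ref{sand}) to both sides gives, for all $i\in\Z$,
\[
\P[M_t+L_t\leq i]\leq\P[\xi_t-L_0\leq i],\qquad
\P[\xi_t+L_0\leq i]\leq\P[M_t-L_t\leq i].
\]
The law of $L_t$ does not depend on $t$, and $(\xi_t-bt)/\sqrt t$ converges in
law to a centered normal variable with variance $\sigma^2$. Hence so does
$(M_t-bt)/\sqrt t$. By (\ref{var}) and Fatou's lemma for convergence in law,
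$\sigma^2\leq\nu_0(\Phi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:cont}}

It is enough to show that each sequence $\eps_n\downarrow0$ has a subsequence
along which $\nu_{\eps_n}\Rightarrow\nu_0$. By (\ref{upper}),
Lemma~\ref{L:comp} applies with $\pi_n=\nu_{\eps_n}$, $\de_n=0$ and
$C=\sigma^2$. So along a subsequence, $\nu^\circ_{\eps_n}$ converges vaguely to
a translation invariant measure $\mu\geq\nu^\circ_0$, and by
Proposition~\ref{P:equi},
\[
\sum_ka(k)\mu(D_k)\leq\sigma^2=\sum_ka(k)\nu_0^\circ(D_k).
\]
The measure $\mu-\nu_0^\circ$ therefore vanishes on the sets $D_k$ with
$a(k)>0$, and on their translates. These sets cover $\Omega_*$ by
(\ref{kappa}), so $\mu=\nu_0^\circ$.

We next show that the laws $\nu_{\eps_n}$ are tight on $\ov S$. For $x\in S$,
let $V_R(x)$ be the number of finite maximal blocks of equal types that have
length at least $R$. This is the number of occurrences in $x$ of the words
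$10^R$ and $1^R0$. Thus $\nu_\eps(V_R)$ is the $\nu_\eps^\circ$-measure of a
fixed local set, and $\nu_{\eps_n}(V_R)\to\nu_0(V_R)$. The set
$F:=\{\ov x\in\ov S:I_1(x)\leq N,\ V_R(x)=0\}$ is finite, and by (\ref{kappa})
and (\ref{upper}),
\[
\limsup_{n\to\infty}\nu_{\eps_n}(\ov S\setminus F)
\leq\kappa\sigma^2/N+\nu_0(V_R).
\]
Since $V_R\leq I_1$ and $V_R\to0$ pointwise, dominated convergence shows that
the right-hand side tends to zero as $N,R\to\infty$. This proves tightness.

Along a further subsequence, $\nu_{\eps_n}$ converges to a probability law
$\nu'$ on $\ov S$. For $y\in S$ and any local set $A$ containing $y$, we have
$\nu'(\ov y)\leq\lim_n\nu^\circ_{\eps_n}(A)=\nu_0^\circ(A)$. Letting $A$
decrease to $\{y\}$ gives $\nu'\leq\nu_0$, and hence $\nu'=\nu_0$.\qed

\end{document}
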